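\documentclass[12pt,preprint]{aastex}
\usepackage{amsmath,amssymb}
\shorttitle{Light deflection by arbitrary multipoles}

\begin{document}

\title{Relativistic deflection of light by a body with arbitrary multipoles, to all orders in $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve in closed form, at every order in the gravitational constant $G$, the propagation of light past a stationary body with arbitrary mass and spin multipoles. No symmetry is assumed, and source and observer may be at finite distances. The terms of order $G^n$ in the light direction and in the travel time are polynomials of degree at most $n/2$ in a single angle, with algebraic coefficients. The only exception is the Shapiro logarithm. If the field is analytic, the series leading from the observed to the true direction of a star converges in the weak-field region, with a remainder bound independent of the observer's distance. At order $G^2$ in general relativity we give the solution explicitly for every pair of multipoles. The coefficient $15\pi/4$ of the second-order solar deflection becomes, for a general pair, a single product of four double factorials. We estimate the resulting effects for the Sun, Jupiter and Saturn.
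\end{abstract}

\keywords{astrometry, gravitation, relativity, solar system}

\section{Introduction}

Space astrometry has advanced from milliarcseconds to about ten microarcseconds ($\mu$as). Models for the proposed successors of Gaia are expected to be correct to 10 nanoarcseconds (nas); see \cite{Z26}. At this level a giant planet is not a point mass, and its effect on light is not linear in $G$. In a study for the Space Interferometry Mission, \cite{T02} gave the first-order monopole deflection for absolute and differential observations. That work added separate estimates for the zonal harmonics, for the spin, and for the $G^2$ term of the monopole.

The theory is now complete in two limits. At first order in $G$, all mass and spin multipoles have been treated, including finite distances \citep{K97,LT08,Z26}. In spherical symmetry the $G^2$ terms are classical \citep{ES80,RM83}, and \cite{LT13} reduced every order to elementary integrals.

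Less is known when nonlinearity and multipoles act together. \cite{Z22,Z25a,Z25b} solved the $G^2$ problem for a non-rotating body with a monopole and a quadrupole. \cite{Te22} treated multipoles to linear order about a monopole background. \cite{TL08} expressed every order as iterated integrals, which remain to be evaluated for each field. For scattering from infinity, the $G^2$ terms are known to all orders in spin for the particular moments of the Kerr solution \citep{V19,A23}. A further difficulty is that expansions about the undeflected ray contain ``enhanced'' terms, which grow with the observer's distance \citep{AB10,KZ10}.

Here we treat all multipoles and all orders together. We use the deflector--source separation angle as the independent variable along the ray. This idea is borrowed from celestial mechanics, where an angular variable makes the perturbed Kepler problem polynomial \citep{B69,F88,AL21}. To our knowledge, Results 1--4 below are new.

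The paper is arranged as follows. Section \ref{sec:all} derives the closed form at all orders, its convergence, and the travel time between two points. Section \ref{sec:second} gives the explicit $G^2$ solution and compares it with known cases. Section \ref{sec:est} contains estimates for the solar system. We close with a discussion of the scope of the results.

\section{Gravity Contributions to All Orders in $G$}
\label{sec:all}

\subsection{The Gravity Field of the Deflector}

We set $c=1$ and write $r=|\vec x|$, $\vec n=\vec x/r$ and $\mu=G{\cal M}$, where ${\cal M}$ is the mass of the body. The field is stationary, so we normalize the photon momentum by $p_0=-1$. Light rays are the trajectories, with $H=0$, of the Hamiltonian
\begin{equation}
H=\tfrac12 g^{\alpha\beta}p_\alpha p_\beta=\tfrac12(p^2-1)-W(\vec x,\vec p),\qquad p=|\vec p|.
\end{equation}
We assume that $g^{\alpha\beta}-\eta^{\alpha\beta}$ is a series in $G$ with the following properties.
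\begin{itemize}
\item[(i)] Each term has the form $r^{-w}P(\vec n)$, where $P$ is a polynomial and the integer $w\ge1$ is called the weight.
\item[(ii)] The part of weight one is the monopole, $W=\mu(1+\gamma p^2)/r$, where $\gamma$ is the parameterized post-Newtonian (PPN) parameter.
\item[(iii)] Each term of first order in $G$ is a polynomial in $\vec x$ divided by an odd power of $r$.
\end{itemize}
The stationary multipole expansion of general relativity, in the rest frame of the body, has this form \citep{Th80,SB83,BD86}. In particular, (iii) holds because the linearized field consists of derivatives of $1/r$. No field equations are used in this Section.

A given product of multipole moments in the solution involves only finitely many terms of the metric. Except in Section \ref{sec:conv}, we may therefore take $W$ to be a finite sum.

\subsection{Modeling the Light Ray with the Separation Angle}

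At each point of a non-radial ray define
\begin{equation}
\vec L=\vec x\times\vec p,\qquad \vec k=\frac{\vec p}{p},\qquad
b\,\vec e=\frac{\vec p\times\vec L}{p^2},\qquad |\vec e\,|=1.
\end{equation}
Thus $b>0$ is the impact parameter of the straight line through $\vec x$ in the direction $\vec k$. Let $\chi$ be the angle between $\vec x$ and $\vec p$. At the observer, $\chi$ is the apparent separation of the source from the deflector in these coordinates. We have
\begin{equation}
\vec x=b\,(\vec e+\vec k\cot\chi),\qquad
\frac1r=\frac{\sin\chi}{b},\qquad
\vec n=\vec k\cos\chi+\vec e\sin\chi.
\label{eq:geom}
\end{equation}
The angle $\chi$ and the elements $Y=(\vec p,\vec L)$, with $\vec p\cdot\vec L=0$, are coordinates on the non-radial part of phase space. Past and future infinity correspond to $\chi=\pi$ and $\chi=0$.

Hamilton's equations are $\dot{\vec x}=\vec p-W_{\vec p}$ and $\dot{\vec p}=W_{\vec x}$, where subscripts denote gradients. Differentiating $\cos\chi=\vec n\cdot\vec k$ gives $\dot\chi=-D/r^2$, with
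\begin{equation}
D=bp+r\,(\vec e\cos\chi-\vec k\sin\chi)\cdot W_{\vec p}+\frac{r^2}{p}\,\vec e\cdot W_{\vec x}.
\end{equation}
The exact equation of the ray is therefore
\begin{equation}
\frac{dY}{d\chi}=F(\chi,Y)\equiv-\frac{r^2}{D}\Big(W_{\vec x},\ \vec x\times W_{\vec x}+\vec p\times W_{\vec p}\Big)
=\sum_{n\ge1}G^nF_n(\chi,Y).
\label{eq:ode}
\end{equation}

Let ${\cal E}$ be the ring of polynomials in $\vec p$, $\vec L$, $p^{\pm1}$ and $b^{\pm1}$. It is closed under differentiation with respect to $Y$. Equation (\ref{eq:ode}) has two useful properties.

First, {\it each $F_n$ is a trigonometric polynomial in $\chi$ with coefficients in ${\cal E}$}. For a term of weight $w$, both $rW_{\vec p}$ and $r^2W_{\vec x}$ equal $r^{1-w}$ times a polynomial in $\vec n$ and $\vec p$. The torque $r^2(\vec x\times W_{\vec x}+\vec p\times W_{\vec p})$ equals $r^{2-w}$ times such a polynomial, and it vanishes for $w=1$ by (ii). Hence no positive power of $r$ occurs. The claim follows from Eq.(\ref{eq:geom}) on expanding $1/D$ about $1/(bp)$.

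Second, {\it $F_1$ and all its $Y$-derivatives have zero mean over $0\le\chi\le2\pi$}. In Eq.(\ref{eq:geom}) the substitution $\chi\to\chi+\pi$ leaves $\vec x$ unchanged and reverses the sign of $r$. By (iii) it reverses the sign of $F_1$, for every $Y$.

\subsection{Solution in Closed Form}

Let $Y_0$ and $\chi_0$ be the values at one point of the ray, for example at the observer. Writing $Y=Y_0+\sum G^nY_n$, we obtain the recursion
\begin{equation}
Y_n(\chi)=\int_{\chi_0}^{\chi}[G^n]\,F\Big(\chi',\,Y_0+\sum_{j=1}^{n-1}G^jY_j(\chi')\Big)\,d\chi',
\label{eq:rec}
\end{equation}
where $[G^n]$ extracts the coefficient of $G^n$.

\medskip\noindent{\bf Result 1.} {\it Under assumptions (i)--(iii),
\begin{equation}
Y_n=\sum_{j=0}^{\lfloor n/2\rfloor}(\chi-\chi_0)^j\,Y_{nj}(\chi,\chi_0),
\label{eq:closed}
\end{equation}
where the $Y_{nj}$ are trigonometric polynomials whose coefficients are elements of ${\cal E}$ evaluated at $Y_0$. For even $n$, the coefficient $Y_{n,n/2}$ does not depend on $\chi$.}
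\medskip

We prove this by induction, calling the power of $\chi-\chi_0$ the degree. The integrand in Eq.(\ref{eq:rec}) is a finite linear combination of terms
\[
(\partial_Y^qF_a)(\chi,Y_0)\,[Y_{n_1},\dots,Y_{n_q}],\qquad a\ge1,\quad q\ge0,\quad n_1+\dots+n_q=n-a.
\]
Such a term has degree at most $\sum\lfloor n_i/2\rfloor\le(n-a)/2$. Integration of $(\chi-\chi_0)^je^{ik\chi}$ preserves the degree if $k\ne0$. If $k=0$, it raises the degree by one and leaves a constant coefficient.

For even $n$ the integrand has degree at most $n/2-1$, and both assertions follow. For odd $n$ the degree $(n-1)/2$ is reached only when $a=1$ and all the $n_i$ are even. Its coefficient is then a derivative of $F_1$ applied to vectors independent of $\chi$. This has zero mean, so integration does not raise the degree. The induction is complete.

Every order is thus obtained by multiplying polynomials and integrating $\chi^je^{ik\chi}$. For example, the monopole term gives $d\vec p/d\chi=(1+\gamma)\mu\vec n/b$ at first order. Integration from $\chi_0$ to $\pi$ yields the deflection $(1+\gamma)(\mu/b)(1+\cos\chi_0)$, which is Eq.(1) of \cite{T02}.

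\subsection{Absolute and Differential Astrometric Measurements}
\label{sec:conv}

A measured direction, together with the position and velocity of the instrument, determines $\vec p$ algebraically. It therefore determines $Y_0$ and $\chi_0$. The true direction to a distant star is the unit vector $-\vec p(\pi)$. Result 1 gives this vector directly, with no boundary value problem to solve.

To bound the error we need the series for the field itself to converge. We assume:
\begin{itemize}
\item[(iv)] For some radius ${\cal R}$, the $g^{\alpha\beta}$ are real-analytic functions of $(\mu/r,\,{\cal R}/r,\,\vec n)$ on a neighborhood of $\{0\}\times[0,1]\times S^2$.
\end{itemize}
Dimensionless moments, such as the zonal coefficients $J_l$, are held fixed here, so the expansion in $G$ is the expansion in $\mu$. The Kerr field is an example, with ${\cal R}$ larger than its spin parameter.

\medskip\noindent{\bf Result 2.} {\it Under assumptions (i)--(iv) there is a constant $C$, depending only on the functions in (iv), with the following property. If $b\ge\max({\cal R},2C\mu)$ at the observer, the series for $Y$ converges on $0\le\chi\le\pi$. Its truncation after order $G^n$ satisfies
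\begin{equation}
\big|\vec p(\pi)-\vec p^{\,[n]}(\pi)\big|\le\Big(\frac{C\mu}{b}\Big)^{n+1}
\label{eq:bound}
\end{equation}
for every $n$ and every distance of the observer.}
\medskip

To prove this, note that by (iv) both $rW_{\vec p}$ and $r^2W_{\vec x}$ equal $\mu$ times analytic functions of $(\mu/r,{\cal R}/r,\vec n,\vec p)$. The torque in Eq.(\ref{eq:ode}) equals $\mu r\,\vec\tau$, with $\vec\tau$ analytic in the same variables. By (ii), $\vec\tau$ vanishes when its first two arguments do. Hence $\vec\tau=(\mu/r)\vec\tau_1+({\cal R}/r)\vec\tau_2$ with analytic $\vec\tau_1$ and $\vec\tau_2$. The torque is then $\mu(\mu\vec\tau_1+{\cal R}\vec\tau_2)$, which is regular at $\chi=0$ and $\chi=\pi$.

Take the observer's value of $b$ as the unit of length, and put $\epsilon=\mu/b$. For small $\epsilon$ the condition $H=0$ gives $1/2\le p\le2$. The data $(Y_0,\chi,{\cal R}/b)$ then range over a fixed compact set, on which $D=p$ at $\epsilon=0$. By compactness there are uniform constants $\delta\le1/2$ and $K$ such that $F$ is holomorphic in $(\epsilon,Y)$ and
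\[
|F|\le K|\epsilon|\qquad\hbox{for}\quad|\epsilon|\le\delta,\quad|Y-Y_0|\le\delta.
\]

Let $1/C=\min\{\delta,\delta/(\pi K)\}$. For complex $|\epsilon|\le1/C$, the Picard iterates of Eq.(\ref{eq:ode}) stay within $\delta$ of $Y_0$ on the whole interval $[0,\pi]$. They converge uniformly to a solution holomorphic in $\epsilon$. Cauchy's inequality bounds its $j$th term by $\delta(C\epsilon)^j$. Summing the tail for $C\epsilon\le1/2$ gives Eq.(\ref{eq:bound}).

The observer's distance enters only through $\chi_0\in(0,\pi)$, so there are no enhanced terms at any order. For the monopole at order $G^2$, \cite{KZ10} had traced those terms to the choice of impact parameter.

In a differential observation, an instrument with four-velocity $u^\alpha$ receives two rays with momenta $p_\alpha$ and $p'_\alpha$. The measured separation $\phi_{\tt obs}$ and the true separation $\phi_{\tt true}$ satisfy exactly
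\begin{equation}
\cos\phi_{\tt obs}=1+\frac{g^{\alpha\beta}p_\alpha p'_\beta}{(u^\alpha p_\alpha)(u^\beta p'_\beta)},\qquad
2\sin\frac{\phi_{\tt true}}2=|\vec p(\pi)-\vec p\,'(\pi)|.
\end{equation}
The first relation includes stellar aberration to all orders. The truncation error in the second is at most the sum of the bounds (\ref{eq:bound}) for the two rays, for any field of regard.

\subsection{Light Travel Time Between Two Points}

Now prescribe the emission point $\vec x_A$ and the reception point $\vec x_B$, not collinear with the origin. Put $R=|\vec x_B-\vec x_A|$. In this subsection $\vec k$ and $b$ refer to the chord joining the two points, and $\Theta$ is the angle between $\vec x_A$ and $\vec x_B$. Let ${\cal A}$ be the ring of polynomials in $\vec x_A$, $\vec x_B$, $r_A^{\pm1}$, $r_B^{\pm1}$, $R^{\pm1}$ and $b^{\pm1}$.

A straight line has no conjugate points. By the implicit function theorem, for small $G$ there is a unique ray near the chord, and it is analytic in $G$. Denote its travel time by $T(\vec x_A,\vec x_B)$.

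\medskip\noindent{\bf Result 3.} {\it Under assumptions (i)--(iii), the coefficients of $G^n$ in $\vec p_A$, in $\vec p_B$ and in
\begin{equation}
T-(1+\gamma)\mu\ln\frac{r_A+r_B+R}{r_A+r_B-R}
\label{eq:ttf}
\end{equation}
are polynomials in $\Theta$ of degree at most $\lfloor n/2\rfloor$, with coefficients in ${\cal A}$.}
\medskip

Call a series in $G$ admissible if its coefficients have this form. Admissible series form a ring. Substituting admissible series without constant term into a power series with coefficients in ${\cal A}$ gives an admissible series.

Let $(\Delta\vec p,\Delta\vec L)=Y(\chi_A)-Y(\chi_B)$ be the series of Result 1, with $Y_0=(\vec p_B,\vec x_B\times\vec p_B)$ and $\chi_0=\chi_B$. The relation $\vec L=\vec x\times\vec p$ at both ends and the condition $H=0$ give
\begin{equation}
\begin{split}
R\,\vec k\times\vec p_B&=\vec x_A\times\Delta\vec p-\Delta\vec L,\\
\vec k\cdot\vec p_B&=\big[1+2W(\vec x_B,\vec p_B)-|\vec k\times\vec p_B|^2\big]^{1/2},\\
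\vec p_A&=\vec p_B+\Delta\vec p.
\end{split}
\label{eq:bvp}
\end{equation}
Expand the right-hand sides about $\vec p_A=\vec p_B=\vec k$. At that point $\chi_A-\chi_B=\Theta$ and $\sin\chi_{A,B}=b/r_{A,B}$. The Taylor coefficients of $\cos\chi_{A,B}$, $\sin\chi_{A,B}$, $\chi_A-\chi_B-\Theta$ and of the elements of ${\cal E}$ therefore lie in ${\cal A}$.

By Eq.(\ref{eq:closed}), the right-hand sides are admissible whenever $\vec p_A$ and $\vec p_B$ are. Moreover, $\Delta\vec p$, $\Delta\vec L$ and $W$ each carry a factor $G$. Equations (\ref{eq:bvp}) thus determine each order from the lower ones, and $\vec p_A$ and $\vec p_B$ are admissible by induction.

The time needs no further integration. The first variation of the travel time is $dT=\vec p_B\cdot d\vec x_B-\vec p_A\cdot d\vec x_A$. Let $T_{(w)}$ collect the products of metric terms whose weights add up to $w$. By dimensional analysis it is homogeneous of degree $1-w$ in $(\vec x_A,\vec x_B)$. Euler's identity gives
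\begin{equation}
(1-w)\,T_{(w)}=\big(\vec x_B\cdot\vec p_B-\vec x_A\cdot\vec p_A\big)_{(w)}.
\end{equation}
This determines every term with $w\neq1$. By (ii), the term with $w=1$ is the Shapiro delay subtracted in Eq.(\ref{eq:ttf}). Result 3 follows.

In particular, the iterated integrals of \cite{TL08} produce no polylogarithm and no second logarithm in $T$, for any multipoles and at any order.

\section{Second Order Deflection by the Higher Multipoles}
\label{sec:second}

We now specialize to general relativity and evaluate the order $G^2$ for all multipoles at once.

\subsection{The Gravity Field to Order $G^2$}

A stationary vacuum field can be written as
\begin{equation}
ds^2=-f\,(dt-\vec A\cdot d\vec x)^2+f^{-1}(\delta_{ij}+h_{ij})\,dx^idx^j.
\end{equation}
Define $\psi$ by ${\rm curl}\,\vec A=-f^{-2}\nabla\psi$, and $\xi$ by $f+i\psi=(1-\xi)/(1+\xi)$. The field equations \citep{E68,G71} are
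\begin{equation}
(1-|\xi|^2)\Delta\xi=-2\bar\xi\,\nabla\xi\cdot\nabla\xi,\qquad
R_{ij}=\frac{2\,{\rm Re}(\partial_i\xi\,\partial_j\bar\xi)}{(1-|\xi|^2)^2},
\end{equation}
where the operators and the Ricci tensor refer to $\delta_{ij}+h_{ij}$. Since $\xi=O(G)$, we may take $h_{ij}=O(G^2)$. Up to terms of order $G^3$, the function $\xi$ is then harmonic in flat space, and
\begin{gather}
f^{-1}=1+2\,{\rm Re}\,\xi+2|\xi|^2,\qquad
{\rm curl}\,\vec A=\vec B\equiv2\nabla\,{\rm Im}\,\xi+4\,{\rm Im}(\bar\xi\nabla\xi),\label{eq:fB}\\
\tfrac12\epsilon_{aki}\epsilon_{clj}\partial_k\partial_lh_{ij}=S_{ac}\equiv2\,{\rm Re}(\partial_a\xi\,\partial_c\bar\xi)-\delta_{ac}|\nabla\xi|^2.\label{eq:h}
\end{gather}
The left side of Eq.(\ref{eq:h}) is the linearized Einstein tensor. Both $\vec B$ and $S_{ac}$ are divergence-free.

A divergence-free field $\vec X$, homogeneous of degree $-j-2$, obeys ${\rm curl}(\vec x\times\vec X)=j\vec X$. Apply this identity once to $\vec B$, and once to each index of the symmetric tensor $S_{ac}$. The parts of weight $w\ge2$ are then solved by
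\begin{equation}
\vec A=\frac{\vec x\times\vec B}{w-1},\qquad
h_{ij}=\frac{2\,\epsilon_{ika}\epsilon_{jlc}\,x^kx^lS_{ac}}{w(w-1)}.
\label{eq:gauge}
\end{equation}
This is a radial gauge of Fock--Schwinger type. In three dimensions the Ricci tensor determines the curvature, so any other solution differs from it by a change of coordinates. The $G^2$ field with all multipoles has also been obtained, through momentum-space integrals, by \cite{D26}.

Take the $z$-axis along the unperturbed ray. Put $\zeta=x^1+ix^2=be^{i\varphi}$, $\partial_\pm=\partial_1\pm i\partial_2$ and $z=b\cot\chi$. We expand $\xi=\sum c_{lm}I_{lm}$, with $|m|\le l$ and
\begin{equation}
I_{lm}=(-\partial_z)^{l-|m|}(-\partial_\pm)^{|m|}\frac1r=(l-|m|)!\,\frac{P_l^{|m|}(\cos\chi)\,e^{im\varphi}}{r^{l+1}}.
\end{equation}
The sign in $\partial_\pm$ is that of $m$, and $P_l^{|m|}$ carries no Condon--Shortley phase. Here $c_{00}=\mu$, and the other $c_{lm}$ are arbitrary complex numbers of order $G$.

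For an axisymmetric body whose axis has polar angles $(\vartheta,\varphi_s)$, the addition theorem gives
\begin{equation}
c_{lm}=(M_l+iS_l)\,\frac{P_l^{|m|}(\cos\vartheta)\,e^{-im\varphi_s}}{(l+|m|)!}.
\label{eq:clm}
\end{equation}
Here $M_l$ and $S_l$ are the mass and spin moments of \cite{H74}. Thus $M_0=\mu$, and $M_l=-\mu J_l{\cal R}^l$ for $l\ge2$, where ${\cal R}$ is the equatorial radius. The moment $S_1$ is $G$ times the angular momentum.

For a pair of harmonics $(l,m)$ and $(l',m')$ we write
\begin{equation}
N=l+l',\qquad m_\pm=m\pm m',\qquad \sigma=\cos\Big[\frac\pi2\big(l-|m|-l'+|m'|\big)\Big].
\end{equation}
The pair has weight $N+2$. The number $\sigma$ is $\pm1$ when $N+m_+$ is even, and zero otherwise.

\subsection{Travel Time at Finite Distances}

Let $\vec y(z)=O(G)$ be the transverse displacement of the ray from the chord. By Fermat's principle, $T$ is the stationary value of
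\begin{equation}
\int_{z_A}^{z_B}\Big[1+\Phi_1+\Phi_2+\vec y\cdot\nabla\Phi_1+\vec A_\perp\cdot\vec y\,'+\tfrac12|\vec y\,'|^2\Big]dz+O(G^3),
\label{eq:fermat}
\end{equation}
with $\vec y=0$ at both ends. Here $\Phi_1$ and $\Phi_2$ are the first- and second-order parts of $f^{-1}+A_z+h_{zz}/2$ on the chord, and $\vec A_\perp$ is taken at first order. Equations (\ref{eq:fB})--(\ref{eq:gauge}) give
\begin{equation}
\Phi_2=\sum c_{lm}\bar c_{l'm'}\Big\{\Big[2+\frac{2m_+}{N+1}\Big]I_{lm}\bar I_{l'm'}
+\frac{2mm'I_{lm}\bar I_{l'm'}-b^2\nabla I_{lm}\cdot\nabla\bar I_{l'm'}}{(N+1)(N+2)}\Big\}.
\label{eq:phi2}
\end{equation}

The first-order ray obeys $\vec y\,''=\nabla_\perp\Phi_1-\partial_z\vec A_\perp=2\nabla_\perp{\rm Re}\,\xi+\vec k\times\vec B$. If transverse vectors are written as complex numbers, this reads $y''=2\partial_+\xi$. Hence $y'=v+{\rm const}$, where $v=\sum c_{lm}v_{lm}$ and
\begin{equation}
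v_{lm}=2\varepsilon_mI_{l,m+1}\quad(m<l),\qquad
v_{ll}=-\frac{2(2l+1)!!}{\bar\zeta^{\,l+1}}\int_0^{\cos\chi}(1-t^2)^l\,dt.
\label{eq:v}
\end{equation}
Here $\varepsilon_m=1$ for $m\ge0$ and $\varepsilon_m=-1$ for $m<0$. A primitive of $v$ is $V=\sum c_{lm}V_{lm}$, with
\begin{equation}
V_{lm}=-2\varepsilon_mI_{l-1,m+1}\quad(m\le l-2),\qquad
V_{l,l-1}=-v_{l-1,l-1},\qquad
V_{ll}=zv_{ll}-2\zeta I_{ll}.
\label{eq:V}
\end{equation}
Both formulas are verified by differentiation, using
\[
\partial_zI_{lm}=-I_{l+1,m},\qquad \partial_+I_{lm}=-\varepsilon_mI_{l+1,m+1},\qquad I_{ll}=(2l-1)!!\,\zeta^l/r^{2l+1}.
\]
As $z\to\pm\infty$ we have $v=\pm\alpha/2+O(z^{-2})$. Also $V(z)-V(-z)\to s$ as $z\to+\infty$. The two limits are
\begin{equation}
\alpha=-\sum_{l\ge0}\frac{2^{l+2}\,l!\,c_{ll}}{\bar\zeta^{\,l+1}},\qquad
s=\sum_{l\ge1}\frac{2^{l+1}(l-1)!\,c_{l,l-1}}{\bar\zeta^{\,l}}.
\label{eq:alpha}
\end{equation}
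The quantity $\alpha$ is the known first-order total deflection.

The end conditions give $y'=v-(V_B-V_A)/R$. After integration by parts, the last three terms of Eq.(\ref{eq:fermat}) contribute $-\frac12\int|y'|^2dz$. Define
\begin{equation}
\Lambda(\chi)=\frac{r^2}{b}\Big[\Phi_2-\frac{|v|^2}{2}+\frac{|\alpha|^2}{8}\Big]=\sum_j\Lambda_je^{2ij\chi}.
\label{eq:Lambda}
\end{equation}
The sum is finite for each pair of harmonics. Indeed, $r^2\Phi_2$ and $v$ are trigonometric polynomials. The function $|v|^2-|\alpha|^2/4$ has double zeros at $\chi=0$ and $\chi=\pi$, so it is divisible by $\sin^2\chi$. Only even frequencies occur, because $I_{lm}$, $\nabla I_{lm}$ and $v$ change sign under $\chi\to\chi+\pi$.

Since $dz=-(r^2/b)\,d\chi$, the complete $G^2$ term of the travel time is
\begin{equation}
T_2=\frac{\Theta}{\pi}\,\Psi+\sum_{j\ne0}\Lambda_j\frac{e^{2ij\chi_A}-e^{2ij\chi_B}}{2ij}
+\frac{|V_B-V_A|^2}{2R}-\frac{R|\alpha|^2}{8},\qquad \Psi\equiv\pi\Lambda_0.
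\label{eq:T2}
\end{equation}
The $G^2$ terms of $\vec p_B$ and $\vec p_A$ are $\partial T_2/\partial\vec x_B$ and $-\partial T_2/\partial\vec x_A$. In these derivatives the body is held fixed, so the $c_{lm}$ rotate with the chord.

\subsection{Coupling of Two Arbitrary Multipoles}

The function $\Psi$ multiplies the only transcendental term in Eq.(\ref{eq:T2}). To evaluate it, note that $v+\alpha/2$ and $\alpha/2-v$ are the integrals of $2\partial_+\xi$ over $(-\infty,z)$ and $(z,\infty)$. Inserting these in Eq.(\ref{eq:Lambda}) gives
\begin{equation}
\Psi=\int_{-\infty}^{\infty}\Phi_2\,dz+\iint|z-z'|\;\partial_+\xi(z)\,\overline{\partial_+\xi(z')}\,dz\,dz'.
\label{eq:Psi}
\end{equation}
The double integral converges absolutely, because $\partial_+\xi=O(|z|^{-3})$. It is the analogue of the first eikonal correction in potential scattering \citep{W73}.

The Fourier representation of $1/r$ implies
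\begin{equation}
I_{lm}=\frac{e^{im\varphi}}{\pi}\int_{-\infty}^{\infty}e^{i\kappa z}\,|\kappa|^l(-i\,{\rm sgn}\,\kappa)^{l-|m|}K_m(|\kappa|b)\,d\kappa.
\end{equation}
The operator $-\partial_+$ replaces $K_me^{im\varphi}$ by $|\kappa|K_{m+1}e^{i(m+1)\varphi}$, for every integer $m$. We also need formula 6.576.4 of \cite{GR}:
\begin{equation}
{\cal J}(\nu;m,m')\equiv\int_0^\infty t^\nu K_mK_{m'}\,dt
=\frac{2^{\nu-2}}{\Gamma(\nu+1)}\prod_{\pm,\pm}\Gamma\Big(\frac{\nu+1\pm m\pm m'}{2}\Big),
\label{eq:J}
\end{equation}
valid for ${\rm Re}\,\nu+1>|m|+|m'|$.

Pairs with $\sigma=0$ contribute nothing to Eq.(\ref{eq:Psi}), by reflection in $z$. For the other pairs, Parseval's identity gives
\begin{equation}
\begin{split}
Q&\equiv\int I_{lm}\bar I_{l'm'}\,dz=\frac{4\sigma e^{im_-\varphi}}{\pi b^{N+1}}\,{\cal J}(N;m,m')\\
&=\frac{\pi\sigma e^{im_-\varphi}}{2^NN!\,b^{N+1}}\prod_\pm(N\pm m_+-1)!!\,(N\pm m_--1)!!.
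\end{split}
\label{eq:Q}
\end{equation}
The $I_{lm}$ are harmonic, so $2\nabla I_{lm}\cdot\nabla\bar I_{l'm'}=\Delta(I_{lm}\bar I_{l'm'})$. Therefore
\begin{equation}
b^2\int\nabla I_{lm}\cdot\nabla\bar I_{l'm'}\,dz=\tfrac12b^2\Delta_\perp Q=\tfrac12\big[(N+1)^2-m_-^2\big]Q.
\label{eq:grad}
\end{equation}

In the double integral we use $|z|=\pi^{-1}\int(1-\cos\kappa z)\,\kappa^{-2}d\kappa$. The contribution of the pair becomes
\[
-\frac2\pi\int_0^\infty\frac{E(\kappa)-E(0)}{\kappa^2}\,d\kappa,\qquad
E(\kappa)=4\sigma e^{im_-\varphi}\kappa^{N+2}K_{m+1}(\kappa b)\,K_{m'+1}(\kappa b).
\]
Unless $m=l$ and $m'=l'$, we have $E(0)=0$, and Eq.(\ref{eq:J}) applies directly. In the remaining case $E(\kappa)-E(0)=O(\kappa^2\ln\kappa)$. The subtracted integral is then the analytic continuation of Eq.(\ref{eq:J}) past its first pole, to $\nu=N$. In both cases the contribution is
\begin{equation}
-2Q\,\frac{{\cal J}(N;m+1,m'+1)}{{\cal J}(N;m,m')}=-2Q\,\frac{N+1+m_+}{N-1-m_+}.
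\label{eq:dbl}
\end{equation}
The denominator is odd and so cannot vanish.

We collect Eqs.(\ref{eq:phi2}), (\ref{eq:grad}) and (\ref{eq:dbl}), and use $m_-^2+4mm'=m_+^2$. The factor multiplying $Q$ is
\begin{multline}
2+\frac{2m_+}{N+1}-\frac{(N+1)^2-m_+^2}{2(N+1)(N+2)}-\frac{2(N+1+m_+)}{N-1-m_+}\\
=-\frac{(N+m_++1)(N+m_++3)(N+m_++5)}{2(N+1)(N+2)(N-m_+-1)}.
\end{multline}
The factors on the right merge with the factorials in Eq.(\ref{eq:Q}), and we arrive at the following formula.

\medskip\noindent{\bf Result 4.} {\it For any stationary vacuum multipole field of general relativity, in the coordinates (\ref{eq:gauge}), the $G^2$ term of the travel time is given by Eq.(\ref{eq:T2}), with
\begin{gather}
\Psi=\pi\sum_{lm}\sum_{l'm'}{\cal C}_{lm,l'm'}\,c_{lm}\bar c_{l'm'}\,\frac{e^{im_-\varphi}}{b^{N+1}},\label{eq:main}\\
{\cal C}_{lm,l'm'}=-\sigma\,\frac{(N+m_++5)!!\,(N-m_+-3)!!\,(N+m_--1)!!\,(N-m_--1)!!}{2^{N+1}\,(N+2)!}.\label{eq:C}
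\end{gather}
Only pairs with even $N+m_+$ contribute, and $(-1)!!=1$, $(-3)!!=-1$.}

\subsection{The Total Deflection Angle}

Consider a ray that arrives from infinity along the $z$-direction, with impact vector $\zeta$. At first order $y'=v+\alpha/2$ and $y(-\infty)=0$. The limits $z\to\pm\infty$ commute with the expansion in $G$. This is because $Y$ is jointly analytic in $G$ and $\chi\in[0,\pi]$, and $1/z$ is a regular parameter at both ends.

Let $\nabla$ now denote the transverse gradient, with $j=1,2$. The Euler--Lagrange equation of Fermat's principle gives the second-order part of the outgoing transverse momentum:
\[
\vec p_{\perp2}=\int\big[\nabla\Phi_2+y_j\nabla\partial_j\Phi_1+y_j'\nabla A_j\big]dz.
\]
Substitute $\partial_j\Phi_1=\partial_z(v-\alpha/2+A_\perp)_j$ and integrate by parts. The boundary terms are $O(1/z)$ at both ends, and the terms in $A_j$ cancel. We are left with
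\[
\vec p_{\perp2}=\int\Big[\nabla\Phi_2-\Big(v+\frac\alpha2\Big)_j\nabla\Big(v-\frac\alpha2\Big)_j\Big]dz
=\nabla\Psi+\tfrac12\big(s_j\nabla\alpha_j-\alpha_j\nabla s_j\big).
\]
Both $\alpha$ and $s$ depend only on $\bar\zeta$. The outgoing direction therefore has the transverse part
\begin{equation}
p_\perp^{\tt out}=\alpha+\partial_+\Psi+\frac12\Big(\bar s\,\frac{d\alpha}{d\bar\zeta}-\bar\alpha\,\frac{ds}{d\bar\zeta}\Big)+O(G^3).
\label{eq:total}
\end{equation}
Equations (\ref{eq:alpha}), (\ref{eq:main}) and (\ref{eq:C}) make this explicit for any moments and any orientation of the body.

\subsection{Comparison with Known Solutions}

For a pure monopole, Eq.(\ref{eq:C}) gives $5!!/4=15/4$. In this case $\Lambda=(\mu^2/4b)(15+\cos2\chi)$ and $V=-2\mu r/\bar\zeta$. Equation (\ref{eq:T2}) becomes
\begin{equation}
T_2=\frac{15\mu^2\Theta}{4b}+\frac{\mu^2}{4}\Big(\frac{z_A}{r_A^2}-\frac{z_B}{r_B^2}\Big)-\frac{4\mu^2R}{r_Ar_B+\vec x_A\cdot\vec x_B},
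\end{equation}
which is the known delay in harmonic coordinates \citep{KZ10}.

For a prograde ray in the equatorial plane of a rotating body, set $\vartheta=\pi/2$ and $\varphi_s=\varphi-\pi/2$ in Eq.(\ref{eq:clm}). Then $s=0$, and the second-order bending angle is $-\partial\Psi/\partial b$. Table \ref{tab:coef} lists its first terms.

\begin{table}[h]
\begin{center}
\caption{Second-order bending of a prograde equatorial ray. Each product of moments contributes that product, times the listed coefficient, times $\pi/b^{N+2}$.\label{tab:coef}}
\vskip 8pt
\begin{tabular}{|c|c|c||c|c|c|}\hline
$N$ & Product & Coefficient & $N$ & Product & Coefficient\\\hline\hline
0 & $M_0^2$ & $15/4$ & 3 & $S_1M_2$ & $51/4$\\
1 & $M_0S_1$ & $-10$ & 4 & $M_0M_4$ & $2135/128$\\
2 & $M_0M_2$ & $-375/32$ & 4 & $M_2^2$ & $705/128$\\
2 & $S_1^2$ & $195/32$ & 4 & $S_1S_3$ & $-485/32$\\
3 & $M_0S_3$ & $57/4$ & & & \\\hline
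\end{tabular}
\end{center}
\end{table}

With the Kerr moments $M_l+iS_l=\mu(ia)^l$, these terms add up to
\begin{equation}
\frac{\pi\mu^2}{b^2}\Big[\frac{15}{4}-10\,\frac ab+\frac{285}{16}\frac{a^2}{b^2}-27\,\frac{a^3}{b^3}+\frac{1195}{32}\frac{a^4}{b^4}+\dots\Big].
\end{equation}
The first four coefficients agree with the series obtained from exact Kerr geodesics by \cite{IH09}.

The last term of Eq.(\ref{eq:total}) can be checked with a spin parallel to the ray, $c_{10}=i\mu a$. It gives an azimuthal deflection $-16\mu^2a/b^3$. The outgoing axial angular momentum is then $-16\mu^2a/b^2+{\rm Im}(\bar s\alpha)=0$, as axial symmetry requires.

\section{Estimates for the Sun and the Giant Planets}
\label{sec:est}

We use the masses, radii, zonal coefficients and minimum distances tabulated by \cite{T02}. All estimates refer to grazing rays in the equatorial plane.

\subsection{Deflection of Light by the Sun}

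The $M_0^2$ term of Table \ref{tab:coef} amounts to $10.9~\mu$as. The value of $7~\mu$as in \cite{T02} is the same effect, expressed through the Schwarzschild radial coordinate of closest approach. The mass--spin and mass--quadrupole terms have magnitudes of 0.011 nas and 0.006 nas, and both can be neglected.

\subsection{Deflection of Light by Jupiter and Saturn}

For the even zonal harmonics, Eqs.(\ref{eq:clm}) and (\ref{eq:alpha}) give the first-order angle
\[
\theta(b)=\frac{4\mu}{b}\sum_lj_l\Big(\frac{\cal R}{b}\Big)^l,\qquad j_0=1,\quad j_2=J_2,\quad j_4=-J_4,\ \dots
\]
Let $z_A\to-\infty$ and $z_B\gg b$. The leading part of the last two terms of Eq.(\ref{eq:T2}) is then $-z_B|\alpha|^2/2$. A model written in terms of the undeflected direction of the star must therefore include the enhanced term
\begin{equation}
\theta_{\tt enh}=z_B\,\theta\,\frac{d\theta}{db}=-\frac{16\mu^2z_B}{b^3}\sum_{l,l'}(l+1)\,j_lj_{l'}\Big(\frac{\cal R}{b}\Big)^{l+l'}.
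\label{eq:enh}
\end{equation}
Table \ref{tab:planets} compares it with the distance-independent terms of Table \ref{tab:coef}.

\begin{table}[h]
\begin{center}
\caption{Magnitudes of the second-order deflection of grazing rays, in nas.\label{tab:planets}}
\vskip 8pt
\begin{tabular}{|c||r|r||r|r|}\hline
 & \multicolumn{2}{c||}{Jupiter} & \multicolumn{2}{c|}{Saturn}\\\cline{2-5}
Coupling & enhanced & $\partial\Psi/\partial b$ & enhanced & $\partial\Psi/\partial b$\\\hline\hline
mass $\times$ mass & 11,600 & 0.96 & 3,500 & 0.12\\
mass $\times\,J_2$ & 680 & 0.044 & 230 & 0.0061\\
mass $\times\,J_4$ & 41 & 0.0025 & 19 & 0.0005\\
$J_2\times J_2$ & 7.6 & 0.0003 & 2.8 & 0.00005\\\hline
\end{tabular}
\end{center}
\end{table}

For both planets the enhanced mass--$J_4$ term exceeds 10 nas. An expansion about the undeflected ray that keeps only the monopole and the quadrupole at order $G^2$ does not reach that accuracy near the limb. In the variables of Section \ref{sec:conv} the enhanced terms do not arise.

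\section*{Discussion}

We have replaced the separate monopole, multipole and post-post-Newtonian estimates of \cite{T02} by one solution, valid for all multipoles and at all orders in $G$. Results 1 and 3 extend the elementary integrability found by \cite{LT13} from spherical symmetry to an arbitrary stationary body. Result 2 bounds the truncation error uniformly in the observer's distance. Result 4 extends the explicit $G^2$ solution from the mass quadrupole \citep{Z22,Z25a,Z25b} to every pair of mass and spin multipoles, including the non-axisymmetric ones.

The results concern a single stationary body in its rest frame. Time-dependent moments and couplings between different bodies are not included. Results 1--3 apply in any metric theory whose field has the stated form, while Result 4 is specific to general relativity. Result 2 assumes an analytic field, and we have not evaluated its constant $C$ for a real planet. Result 3 describes the coefficients of a series that need not converge when the chord passes very close to the center of the body.

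We make no new forecast for the accuracy of the PPN parameter $\gamma$. That would require a covariance study for a specific instrument, for which the expressions above supply the single-body deflection model.

\end{document}
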